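# Energy Correlations in the Bulk of Random Transverse-Field Ising Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The connected energy–energy correlation of the random transverse-field Ising chain is determined for arbitrary positions of the two operators, without a renormalization-group approximation. For independent couplings with bounded logarithms, all its positive moments at the critical point are found up to constant factors. In the bulk the average decays as $r^{-1/6}e^{-cr^{1/3}}$, with explicit $c$. Within a distance $r^{2/3}$ of the ends it crosses over to the form $r^{-5/6}e^{-cr^{1/3}}$ that Refael and Fisher predicted for end-to-end correlations. Near the critical point we obtain the exact correlation length, the $r^{1/3}$ correction and the power-law prefactor. In the ordered phase the $r^{1/3}$ correction differs between the bulk and the ends. Typical critical correlations decay as $e^{-\mathcal K\sqrt r}$, and we identify $\mathcal K$, for all positions, as a functional of Brownian motion. The proofs rest on an exact formula for the correlation as a product of two positive integrals.

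## I. Introduction

Quenched disorder drives the critical quantum Ising chain to an infinite-randomness fixed point, where typical samples and sample averages obey different laws [1–3]. The energy density is an extreme case. Using a real-space renormalization group (RG), Refael and Fisher [4] found that the logarithm of the end-to-end energy correlation is typically of order $-\sqrt L$, whereas the average correlation decays as $L^{-5/6}e^{-cL^{1/3}}$. They left the bulk open, because there the RG must follow operators on both sides of each point.

Here we treat all positions, and the results are theorems about the lattice model.

The rest of this section defines the model and reviews earlier work. Section II derives an exact formula for the correlation, and Sec. III turns it into bounds for a single sample. Section IV supplies the disorder averages. Section V obtains the average and typical correlations, and Sec. VI concludes. The random-walk estimates are proved in the Appendix.

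### A. The model

We consider the ground state of the open chain

$$\mathcal H=-\sum_{i=1}^{L}h_i\sigma^x_i-\sum_{i=1}^{L-1}J_i\sigma^z_i\sigma^z_{i+1}=-\sum_{m=1}^{N-1}\mathcal E_m ,\qquad N=2L. \tag{1}$$

Here $\mathcal E_{2i-1}=h_i\sigma_i^x$ and $\mathcal E_{2i}=J_i\sigma^z_i\sigma^z_{i+1}$. We write $t_{2i-1}=h_i$ and $t_{2i}=J_i$.

All couplings are positive and independent. The fields have one common law and the bonds another. We assume that $|\ln t_m|\le B$ and that $h/J$ is not constant. An overbar denotes the disorder average.

Suppose that $\overline{(J/h)^s}$ attains its minimum at $s=\vartheta$, and set

$$e^{-1/\xi}=\overline{(J/h)^\vartheta},\qquad \Delta^2=e^{1/\xi}\,\overline{(J/h)^\vartheta\ln^2(h/J)} . \tag{2}$$

The critical point $\overline{\ln h}=\overline{\ln J}$ is $\vartheta=0$, where $1/\xi=0$ and $\Delta^2=\operatorname{var}\ln h+\operatorname{var}\ln J$. The paramagnet has $\vartheta>0$. Close to criticality $\vartheta\approx\delta=\overline{\ln(h/J)}/\operatorname{var}\ln(h/J)$ and $1/\xi\approx\Delta^2\delta^2/2$. The units of Ref. [4] correspond to $\Delta^2=2$.

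### B. Energy–energy correlations

Our subject is

$$C_{jk}=\langle\mathcal E_j\mathcal E_k\rangle-\langle\mathcal E_j\rangle\langle\mathcal E_k\rangle,\qquad r=\lfloor (k-j)/2\rfloor\ge2 . \tag{3}$$

This covers field–field, bond–bond and mixed correlations. For $j=1$ and $k=N-1$, the prediction of Ref. [4] is

$$\overline{C}\approx A\,L^{-5/6}\exp\!\big[-\delta^2L-3\pi^{2/3}(1+\delta/2)^{2/3}L^{1/3}\big]. \tag{4}$$

Theorems 1 and 2 below give $\overline{|C_{jk}|^q}$ in the bulk as well as at the ends, and contain (4), up to a bounded factor, as a special case. Theorem 3 gives the typical correlations.

We write $f\lesssim g$ if $f\le{\rm const}\cdot g$, where the constant may depend on $q$ and on the two laws, but not on $L$, $j$, $k$ or the sample. The symbol $\asymp$ means that both $\lesssim$ and $\gtrsim$ hold.

### C. Earlier work

Typical energy correlations away from criticality were studied by Shankar and Murthy [5] and, numerically, by Young and Rieger [6].

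For the critical bulk, Iglói and Kovács [7] and Panahi *et al.* [8] report power laws, based on numerics and RG arguments. They subtract the product of the *disorder-averaged* one-point functions. Their correlators are therefore sums of the average of a quantity like (3) and a disorder covariance of one-point functions. We treat only the first term.

Several of our tools have precedents.

- The decomposition into frequencies and continued fractions goes back to Dyson [9] and to McCoy and Wu [1].
- Random-walk descriptions of the gap and of the end-to-end spin correlation appear in Refs. [10, 11], and Juhász [12] gave exact bounds on the gap.
- The limit of the boundary ratio used in Sec. V C is known from the work of Collin, Giacomin and Hu [13] on the random-field Ising chain.
- The cost of confining a walk was found by Mogul'skii [14]. Finer estimates are given in Ref. [15] for the simple walk and, on the diffusive scale, in Ref. [16]. We need a variant with a constraint on the largest fall, which is proved in the Appendix.

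## II. Transfer-Matrix Formalism

### A. An exact formula

Define the Majorana operators $\gamma_{2i-1}=(\prod_{l<i}\sigma^x_l)\sigma^z_i$ and $\gamma_{2i}=(\prod_{l<i}\sigma^x_l)\sigma^y_i$. Then $\mathcal E_m=it_m\gamma_m\gamma_{m+1}$. From now on "site" refers to a Majorana index.

Let $\mathsf A$ be the antisymmetric tridiagonal matrix with $\mathsf A_{m,m+1}=t_m$. It is invertible, so the ground state is unique. For $a<b$ the standard diagonalization [17] gives

$$G_{ab}\equiv\langle i\gamma_a\gamma_b\rangle=\big(\mathsf A/|\mathsf A|\big)_{ab}=\frac1\pi\int_0^\infty\!\big[(\omega-\mathsf A)^{-1}-(\omega+\mathsf A)^{-1}\big]_{ab}\,d\omega .$$

Let $Z_{a,b}$ be the determinant of $\omega-\mathsf A$ restricted to the sites $a,\dots,b$, with an empty determinant equal to 1. By Cramer's rule, $G_{ab}=0$ for even $b-a$. For odd $b-a$,

$$G_{ab}=\frac2\pi\int_0^\infty t_a\cdots t_{b-1}\frac{Z_{1,a-1}Z_{b+1,N}}{Z_{1,N}}\,d\omega>0 . \tag{5}$$

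Wick's theorem gives

$$C_{jk}=t_jt_k\,(G_{j,k+1}G_{j+1,k}-G_{jk}G_{j+1,k+1}), \tag{6}$$

and parity leaves exactly one of the two products.

Introduce a potential $V$ by $V_j=0$ and $V_{m+1}-V_m=(-1)^{m+1}\ln t_m$. Put

$$\rho_m=e^{2V_m},\quad T_m=\begin{pmatrix}1&\omega\rho_m\\0&1\end{pmatrix}\quad(m\text{ odd}),\qquad \rho_m=e^{-2V_m},\quad T_m=\begin{pmatrix}1&0\\ \omega\rho_m&1\end{pmatrix}\quad(m\text{ even}).$$

Cut the chain into three segments,

$$u=(1,0)\,T_1\cdots T_j,\qquad M=T_{j+1}\cdots T_k,\qquad v=T_{k+1}\cdots T_N\,(1,0)^{\mathsf T},$$

and define the boundary ratios $\alpha=u_2/u_1$ and $\beta=v_2/v_1$.

**Proposition 1.** *In every sample,*

$$C_{jk}=(-1)^{k-j}\frac4{\pi^2}I_1I_2,\qquad I_s=\int_0^\infty\frac{d\omega}{\mathcal D_s}, \tag{7}$$

*where*

$$\mathcal D_1=M_{11}+\alpha M_{21}+\beta M_{12}+\alpha\beta M_{22},\qquad \mathcal D_2=\frac{\mathcal D_1}{\alpha\beta}. \tag{8}$$

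*Proof.* Since $\rho_m\rho_{m+1}=t_m^{-2}$, the quantities $K_{a,b}=\rho_a\cdots\rho_bZ_{a,b}$ obey $K_{a,b}=\omega\rho_bK_{a,b-1}+K_{a,b-2}$, and the mirror recursion in $a$. These are the recursions generated by the $T_m$. It follows that:

- $u_1$ and $u_2$ equal $K_{1,a-1}$ for the odd and the even $a\in\{j,j+1\}$, respectively;
- $v_1$ and $v_2$ equal $K_{b+1,N}$ for the even and the odd $b\in\{k,k+1\}$, respectively;
- $K_{1,N}=uMv$.

The integrand in (5) equals $\sqrt{\rho_a\rho_b}\,K_{1,a-1}K_{b+1,N}/K_{1,N}$. The two factors that survive in (6) therefore have integrands $\sqrt{\rho_a\rho_b}\,u_sv_s/uMv$ with $s=1,2$. The prefactors cancel, because $t_jt_k\sqrt{\rho_j\rho_{j+1}\rho_k\rho_{k+1}}=1$. ∎

### B. The middle segment

Multiplying out, $M_{\mu\nu}$ is the sum of $\prod_i\omega\rho_{m_i}$ over increasing sequences of sites in $(j,k]$ with alternating parity. A sequence starts on an odd site if $\mu=1$ and on an even site if $\mu=2$. Its length is even, possibly zero, if $\mu=\nu$, and odd otherwise.

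Let $P$ and $Q$ be the sums of $\rho_m$ over the odd and the even sites of $(j,k]$. Then $M_{12}\ge\omega P$ and $M_{21}\ge\omega Q$. If $\omega^2PQ\le1/4$, summing a geometric series gives

$$M_{11},M_{22}\le\tfrac43,\qquad M_{12}\le\tfrac43\,\omega P,\qquad M_{21}\le\tfrac43\,\omega Q. \tag{9}$$

Moreover $M_{11}=K_{a,b}$, where $[a,b]$ is the longest block in $(j,k]$ that runs from an odd to an even site. Likewise $M_{22}$ is $K_{a,b}$ for the longest block that runs from an even to an odd site. Each block is itself an open Ising chain, the second in dual variables. If $E_{s,n}$ are their fermion excitation energies, then

$$M_{ss}=\prod_n\big(1+4\omega^2/E_{s,n}^2\big). \tag{10}$$

### C. The outer segments

Start from $\alpha=0$ and add sites one at a time. An odd site adds $\omega\rho_m$ to $\alpha$, and an even site adds $\omega\rho_m$ to $1/\alpha$. By induction, $\omega\alpha$ and $\omega/\alpha$ are both nondecreasing in $\omega$, as in Foster's reactance theorem [18]. The same is true of $\beta$. Hence

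$$\Big|\ln\frac{\alpha(\omega)}{\alpha(\omega')}\Big|\le\Big|\ln\frac{\omega}{\omega'}\Big|,\qquad \Big|\ln\frac{\beta(\omega)}{\beta(\omega')}\Big|\le\Big|\ln\frac{\omega}{\omega'}\Big| . \tag{11}$$

This will allow us to describe each outer segment by its value at a single frequency. For $w\ge1$, define $X=X(w)$ and $Y=Y(w)$ by

$$\alpha(e^{-w})=e^{w-2X},\qquad \beta(e^{-w})=e^{2Y-2V_{k+1}-w}. \tag{12}$$

Then $X$ depends only on $t_1,\dots,t_{j-1}$, and $Y$ only on $t_{k+1},\dots,t_{N-1}$. Under the reflection $m\to N+1-m$, $V\to-V$, the variable $w-Y$ becomes $X$, with $N-k$ in place of $j$.

For any odd $a\le j$ and any even $b\le j$, the recursion for $\alpha$ gives

$$e^{2X}\le e^{2w-2V_a}+\sum_{a<m\le j}e^{-2V_m},\qquad e^{2(w-X)}\le e^{2w+2V_b}+\sum_{b<m\le j}e^{2V_m}. \tag{13}$$

The second inequality also holds for $b=0$, with its first term omitted. Taking $a,b\in\{j-1,j\}$ and using the reflection, we find

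$$-B-1\le X,\,Y\le w+B+1 . \tag{14}$$

## III. Correlations of a Single Sample

Let $S_i=V_{j+2i}$ for $0\le i\le r$. This is a random walk with steps distributed as $\ln(h/J)$, and it is independent of $X$ and $Y$. Every $V_m$ with $j\le m\le k+1$ lies within $2B$ of a neighboring $S_i$. The largest fall and the largest rise of the walk are

$$D_\downarrow=\max_{i\le i'}(S_i-S_{i'}),\qquad D_\uparrow=\max_{i\le i'}(S_{i'}-S_i).$$

The larger of the two is its range.

### A. Upper bound

Attach four integers to the walk:

$$x=\lceil-\min S\rceil,\quad w=\max(1,\lceil x+\max S\rceil),\quad y=\lfloor x+S_r\rfloor,\quad d=\lceil\min(D_\downarrow,D_\uparrow)\rceil .$$

The shifted walk $x+S$ stays in $[0,w]$. Also $d\le w$ and $D_\downarrow+D_\uparrow\ge w+d-3$.

**Lemma 2.** *With these integers,*

$$|C_{jk}|\lesssim\exp\big[-w-d-\tfrac12|x-X(w)|-\tfrac12|y-Y(w)|\big]. \tag{15}$$

*Proof.* Keeping single terms in the expansion of $M$ gives

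$$M_{11}-1\gtrsim\omega^2e^{2D_\downarrow},\quad M_{22}-1\gtrsim\omega^2e^{2D_\uparrow},\quad P\gtrsim e^{2(w-x)},\quad Q\gtrsim e^{2x}.$$

Put $\omega=ze^{-w}$. By (11) and (12),

$$\alpha M_{21}\ge\omega\alpha Q\gtrsim\min(z^2,1)\,e^{2(x-X)},\qquad \beta M_{12}\gtrsim\min(z^2,1)\,e^{2(Y-y)} .$$

Hence $\mathcal D_1\gtrsim1+\epsilon z^2+g_1\min(z^2,1)$, where $\epsilon=e^{2(D_\downarrow-w)}\le1$ and $g_1=e^{2(x-X)}+e^{2(Y-y)}$.

Integrate the reciprocal over $z$. The range $z<1$ contributes at most $\pi(1+g_1)^{-1/2}$, and the range $z>1$ at most $\frac\pi2[\epsilon(1+g_1)]^{-1/2}$. Thus

$$I_1\lesssim e^{-D_\downarrow}(1+g_1)^{-1/2}.$$

The same steps, applied to $\mathcal D_2\ge M_{22}+M_{12}/\alpha+M_{21}/\beta$, give

$$I_2\lesssim e^{-D_\uparrow}(1+g_2)^{-1/2},\qquad g_2=e^{2(X-x)}+e^{2(y-Y)}.$$

Finally, $(1+g_1)(1+g_2)\ge e^{2\max(|x-X|,|y-Y|)}\ge e^{|x-X|+|y-Y|}$. ∎

### B. Lower bound

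Now let $w\ge1$ be arbitrary, and set

$$\Sigma_w=1+\sum_{i=0}^r\big[e^{-2(X+S_i)}+e^{-2(w-X-S_i)}\big].$$

**Lemma 3.** *For every $w\ge1$,*

$$|C_{jk}|\gtrsim\Sigma_w^{-6}\exp\big[-2w-4|X(w)+S_r-Y(w)|\big]. \tag{16}$$

*Proof.* For some constant $c_0\ge1$ we have $P\le c_0\Sigma_we^{2(w-X)}$ and $Q\le c_0\Sigma_we^{2X}$. Let $z_0=1/(2c_0\Sigma_w)$, and take $\omega=ze^{-w}$ with $z_0/2\le z\le z_0$.

Then (9) applies. It gives $M_{12}\le\alpha_0$ and $M_{21}\le1/\alpha_0$, where $\alpha_0=\alpha(e^{-w})$. By (11), $\alpha$ and $\beta$ are within a factor $1/z$ of their values at $\omega=e^{-w}$. The product of those values is $e^{2(Y-X-V_{k+1})}$. Therefore

$$\mathcal D_1,\ \mathcal D_2\lesssim z_0^{-2}e^{2|X+S_r-Y|}.$$

Integrating over this interval of $\omega$ alone gives $I_s\gtrsim z_0^3\,e^{-w-2|X+S_r-Y|}$. ∎

The two lemmas identify the strongly correlated samples. The walk must stay in a strip of width $w$, and its endpoints must sit at the heights $X$ and $Y$ set by the outer segments.

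## IV. Averaging Over the Three Segments

Write

$$[x]=[x]_w=1+\min(|x|,|w-x|),\qquad \lambda(w)=\frac{\pi^2\Delta^2}{2w^2}.$$

Throughout this section $r$ is large and

$$r^{1/3}/K\le d\le w\le Kr^{1/3}, \tag{17}$$

where $K$ is fixed. Constants may depend on $K$.

### A. The middle segment

Let $\Pr$ be the law under which each step of $S$ is reweighted by $e^{1/\xi}(J/h)^\vartheta$. Under $\Pr$ the steps are centered and have variance $\Delta^2$. The original law of $S$ has density

$$e^{-r/\xi+\vartheta S_r} \tag{18}$$

with respect to $\Pr$.

Let $\Omega(x,y)$ be the event that $x+S_i\in[0,w]$ for all $i\le r$ and $|x+S_r-y|\le\ell$. The constant $\ell\ge1$ is fixed in the Appendix, where the next lemma is proved.

**Lemma 4.** *(a) Fix $\kappa>0$. For $x,y\in[0,w]$,*

$$\Pr\big[\Omega(x,y),\ \min(D_\downarrow,D_\uparrow)\le d\big]\lesssim e^{\kappa(w-d)}\,[x][y]\,r^{-1}e^{-r\lambda(d)} .$$

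*(b) There is a constant $K'$ such that, for $x,y\in[\ell+1,w-\ell-1]$,*

$$\Pr\Big[\Omega(x,y),\ \sum_{i\le r}e^{-2[x+S_i]}\le K'\Big]\gtrsim[x][y]\,r^{-1}e^{-r\lambda(w)} .$$

Part (a) involves $\lambda(d)$ rather than $\lambda(w)$. This is what controls samples whose largest rise and largest fall are very different.

### B. The outer segments

The left segment will enter only through

$$\Phi_j(w)=\overline{[X]\,e^{-\vartheta(X-w/2)}} .$$

By reflection, $\overline{[Y]\,e^{\vartheta(Y-w/2)}}=\Phi_{N-k}(w)$.

**Lemma 5.** *In the range (17),*

$$\Phi_j(w)\asymp\begin{cases}\min(\sqrt j,\,r^{1/3}) & \text{if }\vartheta=0,\\ e^{-\vartheta w/2} & \text{if }\vartheta>0,\text{ or if }\vartheta<0\text{ and }j\text{ is bounded},\\ e^{-|\vartheta|w/2} & \text{if }\vartheta<0\text{ and }j\ge r.\end{cases}$$

*Proof.* *Critical case.* By (14), $[X]\lesssim w$. By (13) with $b=0$,

$$w-X\le\tfrac12\ln j+\max_{m\le j}V_m ,$$

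and the right side has mean $O(\sqrt j)$. Together with (14), this proves the upper bound.

For the lower bound let $s=\min(\sqrt j,w)$. Since $[X]\ge1$, we may assume that $s$ is large. Consider the sites $j-s^2<m\le j$. By Donsker's theorem, the following event has probability bounded away from zero: $|V_m|\le s/4$ on all these sites, $V_a\ge s/8$ at some odd site $a$, and $V_b\le-s/8$ at some even site $b$. On this event (13) bounds both $e^{2X}$ and $e^{2(w-X)}$ by

$$e^{2w-s/4}+s^2e^{s/2}\le2e^{2w-s/4}.$$

Hence $[X]\ge s/8$.

*Case $\vartheta>0$.* Choose $s$ slightly larger than $\vartheta$, so that $\overline{(J/h)^s}<1$. Then $\overline{e^{sV_m}}$ decays exponentially in $j-m$. Apply (13) with $b=0$, using subadditivity if $s\le2$ and Minkowski's inequality if $s>2$. This gives $\overline{e^{s(w-X)}}\lesssim1$. Since also $w-X\ge-B-1$, we get $\overline{[X]e^{\vartheta(w-X)}}\asymp1$, which is the claim.

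*Case $\vartheta<0$.* If $j$ is bounded, then $|w-X|$ is bounded by (13) and (14), and the claim follows. If $j\ge r$, choose $s$ slightly larger than $|\vartheta|$, so that $\overline{(h/J)^s}<1$. Use the first inequality in (13) with $a=1$. Its first term is harmless, because $\overline{e^{s(w-V_1)}}\lesssim e^{sw-cj}$ for some $c>0$. As before we obtain $\overline{e^{sX}}\lesssim1$, and hence $\overline{[X]e^{|\vartheta|X}}\asymp1$. ∎

## V. Results

### A. Average correlations

*a. Derivation.* Fix $q>0$ and assume $|\vartheta|<q/2$. In each case covered by Lemma 5 we can write

$$\Phi_j(w)\,\Phi_{N-k}(w)\asymp\varphi\,e^{-(p-2q)w}, \tag{19}$$

where $\varphi\ge1$ does not depend on $w$, and $|p-2q|\le|\vartheta|$. We shall prove that

$$\overline{|C_{jk}|^q}\asymp\varphi\,e^{-r/\xi}\,r^{-1}\sum_we^{-pw-r\lambda(w)}, \tag{20}$$

where the sum runs over the integers in the range (17) and $K$ is a large constant.

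*Upper bound.* Insert (15), change measure by (18), and decompose according to the integers $x,y,w,d$.

We first discard the values outside (17). Since $|S_r|\le w$, the integrand apart from the factor $e^{-r/\xi}$ is $\lesssim e^{-qw/2}$. The values $w>Kr^{1/3}$ therefore contribute $\lesssim e^{-qKr^{1/3}/2}$.

Next let $d_0=r^{1/3}/K$. By the central limit theorem, a block of $\lceil d_0^2\rceil$ steps falls by more than $d_0$ with probability bounded away from zero. The same holds for a rise. Disjoint blocks are independent, so $\Pr[d<d_0]\le2e^{-cK^2r^{1/3}}$ with $c>0$ independent of $K$. For large $K$, both contributions are negligible compared with (20).

In the range (17) we use Lemma 4(a) with $\kappa=q/4$. Since $[x]\le[X](1+|x-X|)$ and $|\vartheta|<q/2$,

$$\sum_{x,y}[x][y]\,e^{\vartheta(y-x)-\frac q2|x-X|-\frac q2|y-Y|}\lesssim[X][Y]\,e^{\vartheta(Y-X)} .$$

The average of the right side over the outer segments is $\Phi_j\Phi_{N-k}$. What remains is

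$$\varphi\,e^{-r/\xi}\,r^{-1}\sum_de^{-pd-r\lambda(d)}\sum_{w\ge d}e^{-(p-q-\kappa)(w-d)} .$$

The inner sum is bounded, because $p-q-\kappa>q/4$.

*Lower bound.* Put $g=B+\ell+2$. Let $\mathcal A_w$ be the event that $X(w)+S$ stays in $[-g,w+g]$, ends within $\ell$ of $Y(w)$, and has $\Sigma_w\le K''$.

Condition on the outer segments. By (14), Lemma 4(b) applies to the strip $[-g,w+g]$, and $r\lambda(w+2g)=r\lambda(w)+O(1)$. For a large enough constant $K''$ we get

$$\Pr[\mathcal A_w]\gtrsim[X][Y]\,r^{-1}e^{-r\lambda(w)} .$$

On $\mathcal A_w$, Lemma 3 gives $|C_{jk}|\gtrsim e^{-2w}$. The events $\mathcal A_w$ may overlap, but a geometric series is comparable to its largest term. Therefore

$$|C_{jk}|^q\gtrsim\sum_we^{-2qw}\,\mathbf 1_{\mathcal A_w}.$$

On $\mathcal A_w$ the density (18) is $\asymp e^{-r/\xi+\vartheta(Y-X)}$. Averaging term by term and using (19) proves (20).

*The sum.* The function $pw+r\lambda(w)$ is convex. Its minimum lies at $w_*=(\pi^2\Delta^2r/p)^{1/3}$ and equals $\frac32pw_*$. Its second derivative is $\asymp r^{-1/3}$ throughout (17). The sum in (20) is therefore $\asymp r^{1/6}e^{-3pw_*/2}$, and

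$$\overline{|C_{jk}|^q}\asymp\varphi\;r^{-5/6}\exp\Big[-\frac r\xi-\frac32\big(\pi^2\Delta^2p^2r\big)^{1/3}\Big]. \tag{21}$$

*b. Result.* At the critical point $p=2q$, and Lemma 5 supplies $\varphi$.

**Theorem 1.** *At the critical point, for every $q>0$ and all sufficiently large $r$, uniformly in the length of the chain and in the positions $j,k$,*

$$\overline{|C_{jk}|^q}\asymp\min\Big(1,\frac{\sqrt j}{r^{1/3}}\Big)\min\Big(1,\frac{\sqrt{N-k}}{r^{1/3}}\Big)\;r^{-1/6}\exp\Big[-3\Big(\frac{\pi^2\Delta^2q^2r}{2}\Big)^{1/3}\Big]. \tag{22}$$

The sign of $C_{jk}$ is the same in all samples, so $q=1$ gives the average correlation itself. The prefactor is

- $r^{-1/6}$ for two points in the bulk,
- $r^{-1/2}$ for one point in the bulk and one at an end,
- $r^{-5/6}$ from end to end.

The last case proves (4) at $\delta=0$, up to a bounded factor. The other two have a simple origin. At an end of the chain, the walk is pinned to a wall of the strip. In the bulk it may start in the middle, which improves its chance of survival by a factor $w\sim r^{1/3}$.

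### B. Off-critical correlations

We say that the left operator is *at an end* if $j$ is at most a fixed number, and *in the bulk* if $j\ge r$. The same terms apply to the right operator, with $N-k$ in place of $j$. Lemma 5 and (21), now with $\varphi=1$, give the following.

**Theorem 2.** *Let $0<|\vartheta|<q/2$. For all sufficiently large $r$,*

$$\overline{|C_{jk}|^q}\asymp r^{-5/6}\exp\Big[-\frac r\xi-\frac32\big(\pi^2\Delta^2p^2r\big)^{1/3}\Big]. \tag{23}$$

*In the paramagnetic phase $p=2q+\vartheta$ for all positions. In the ferromagnetic phase,*

$$p=\begin{cases}2q+|\vartheta| & \text{if both operators are in the bulk},\\ 2q & \text{if one is in the bulk and one at an end},\\ 2q-|\vartheta| & \text{if both are at the ends}.\end{cases}$$

For $q=1$ and operators at the ends, this is (4) with $\delta$ and $\delta^2$ replaced by their exact lattice counterparts $\vartheta$ and $1/\xi$. In the ordered phase, the end-to-end average exceeds the bulk average by a factor that grows like the exponential of $r^{1/3}$.

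The theorem also corrects an expectation of Ref. [4]. The correlation of the two end bonds was computed there with the end fields set to zero, giving $1-\delta/2$ in place of $1+\delta/2$ in (4). Restoring those fields was expected to change only the amplitude. However, for $j=2$ and $k=N-2$, Theorem 2 gives $p=2+\vartheta$. With nonzero end fields the factor is thus $1+\delta/2$, just as for the field–field correlation.

### C. Typical correlations

We return to the critical point. Let $r\to\infty$ with $j/2r\to l_1$ and $(N-k)/2r\to l_2$, where $l_1,l_2\in[0,\infty]$. The bulk is $l_1=l_2=\infty$.

Let $W$ be a standard two-sided Brownian motion with $W(0)=0$. For $\gamma>0$ define

$$m_{\mu\nu}(\gamma)=\sup\sum_{i=1}^n\big[2(-1)^{i+\mu}W(\tau_i)-\gamma\big].$$

The supremum is over $0\le\tau_1\le\dots\le\tau_n\le1$, with $n\ge0$ even if $\mu=\nu$, and $n$ odd otherwise.

Let $\mathcal I_1$ be the longest interval $[-\tau,0]$ with $\tau\le l_1$ on which the range of $W$ is at most $\gamma$. Define $\mathcal I_2=[1,1+\tau']$ in the same way, with $\tau'\le l_2$. Set

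$$\hat\alpha(\gamma)=2\max_{\mathcal I_1}W-\gamma,\qquad \hat\beta(\gamma)=-2\min_{\mathcal I_2}W-\gamma,$$

$$F_1=\gamma+\max\big(m_{11},\ m_{21}+\hat\alpha,\ m_{12}+\hat\beta,\ m_{22}+\hat\alpha+\hat\beta\big),\qquad F_2=F_1-\hat\alpha-\hat\beta . \tag{24}$$

*a. Derivation.* Put $\Gamma=\Delta\sqrt r$ and $\omega=e^{-\gamma\Gamma}$. By the theorems of Donsker and Skorokhod, we may assume that $V_{j+\lfloor2r\tau\rfloor}/\Gamma\to W(\tau)$ locally uniformly, almost surely.

First we show that $\Gamma^{-1}\ln M_{\mu\nu}\to m_{\mu\nu}$. Single terms of the expansion in Sec. II B give the lower bound. For the upper bound, uniform continuity of $W$ provides a finite $c_W$ such that, for large $r$,

$$|V_m-V_{m'}|/\Gamma\le\gamma/2+c_W|m-m'|/r$$

on the middle segment. Pairing consecutive sites, we see that a term with $n$ factors is at most $e^{\Gamma(c'_W-n\gamma/2)}$, with $c_W'$ finite. There are at most $(2r+1)^n$ such terms. The terms with $n$ above a fixed value are therefore negligible. The others are polynomially many, so the largest of them determines the limit. The convergence is locally uniform in $\gamma$, because $\ln M_{\mu\nu}$ is convex in $\gamma$.

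Next apply this to the product $M'$ of the $T_m$ over the sites corresponding to $\mathcal I_1$. There the range of $W$ is at most $\gamma$, so

$$m'_{11}=m'_{22}=0,\qquad m'_{12}=2\max_{\mathcal I_1}W-\gamma,\qquad m'_{21}=-2\min_{\mathcal I_1}W-\gamma .$$

If $\mathcal I_1$ reaches the end of the chain, then $\alpha=M'_{12}/M'_{11}$. Otherwise the range equals $\gamma$, and whatever lies further to the left we have

$$M'_{12}/M'_{11}\le\alpha\le M'_{22}/M'_{21}.$$

The two bounds then have the same exponential rate. In both cases $\Gamma^{-1}\ln\alpha\to\hat\alpha$. By reflection, $\Gamma^{-1}\ln\beta\to\hat\beta$. These limits are locally uniform by (11). Hence $\Gamma^{-1}\ln(\mathcal D_s/\omega)\to F_s$ locally uniformly in $\gamma>0$.

It remains to bound the two tails of $I_s$.

- Since $\mathcal D_s\ge1$, the frequencies below $e^{-\gamma_1\Gamma}$ contribute at most $e^{-\gamma_1\Gamma}$.
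- Since $\mathcal D_s\ge M_{ss}$ and $(M_{ss}-1)/\omega^2$ is nondecreasing, the frequencies above $\omega_0=e^{-\gamma_0\Gamma}$ contribute at most $\omega_0/(M_{ss}(\omega_0)-1)$. This has rate $\gamma_0+m_{ss}(\gamma_0)$, which diverges as $\gamma_0\to0$ because $W$ has unbounded variation.

Laplace's method now gives $-\Gamma^{-1}\ln I_s\to\min_\gamma F_s$.

Finally, (7) and Lemma 2, together with Lemma 3 at $w=1$, give $\big|\ln|C_{jk}|\big|\lesssim\ln r+\max_i|S_i|$. All powers of $\Gamma^{-1}\ln|C_{jk}|$ are therefore uniformly integrable.

*b. Result.*

**Theorem 3.** *At the critical point,*

$$\frac{-\ln|C_{jk}|}{\Delta\sqrt r}\ \longrightarrow\ \mathcal K=\min_{\gamma>0}F_1(\gamma)+\min_{\gamma>0}F_2(\gamma) \tag{25}$$

*in distribution and with all moments. The law of $\mathcal K$ depends only on $l_1$ and $l_2$.*

Let $D_n$ be the largest total fall of $W$ over $n$ disjoint subintervals of $[0,1]$, with $D_0=0$. Then $m_{11}=2\max_n(D_n-n\gamma)$, and so $F_1\ge\gamma+m_{11}\ge D_1$. In the same way $F_2$ is at least the largest rise of $W$. Evaluating (24) at $\gamma=R$, the range of $W$ on $[0,1]$, gives $F_1+F_2\le6R$. Hence $R\le\mathcal K\le6R$ for all positions.

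*c. The ends of the chain.* For $l_1=l_2=0$, Eq. (24) reduces to

$$F_1=\gamma+m_{11},\qquad F_2=3\gamma+m_{11}+2W(1).$$

The sequence $D_n$ is concave. Indeed, $2D_n$ is the exponential rate of the coefficient of $\omega^{2n}$ in $M_{11}$, and these coefficients are log-concave by (10) and Newton's inequalities. The minima therefore lie at $\gamma=D_1$ and $\gamma=D_2-D_1$, and

$$\mathcal K=2W(1)+2D_1+D_2 . \tag{26}$$

By Lévy's theorem $D_1$ has the law of $\max_{[0,1]}|W|$, whose mean is $\sqrt{\pi/2}$. For $\Delta^2=2$, the mean of $-\ln C$ is thus asymptotically at least $3\sqrt{\pi L}$.

This exceeds the value $\frac74\sqrt{\pi L}$ printed in the arXiv version of Ref. [4]. The Laplace transform $7\pi/(4y^{3/2})$ obtained there inverts to $\frac72\sqrt{\pi L}$, which is consistent with our bound.

### D. Energy correlations and the gap

Reference [4] argued within the RG that the end-to-end correlation is bounded by the square of a gap. There is an exact statement of this kind for any two positions.

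Let $E_1$ and $E_2$ be the gaps of the two chains that appear in (10). Then $\mathcal D_s\ge1+4\omega^2/E_s^2$, and (7) gives

$$|C_{jk}|\le\tfrac14E_1E_2 . \tag{27}$$

This holds for arbitrary positive couplings, whatever lies outside the segment between the two operators.

## VI. Conclusions

Through Eq. (7), the energy correlation of any sample is a product of two positive integrals. The parts of the chain outside the two operators enter through one function each, and by (11) these functions vary slowly with frequency. This is what makes the bulk tractable.

At criticality the stretched exponential in the average is the same in the bulk as at the ends, but the prefactor is $r^{-1/6}$ instead of $r^{-5/6}$. In the ordered phase the $r^{1/3}$ term itself depends on the position. Typical correlations are described for all positions by the functional (25).

Several questions remain open. We have not determined the amplitudes in (22) and (23). Our proofs assume bounded log-couplings, so they do not cover box distributions that extend to zero. Theorem 2 is restricted to $|\vartheta|<q/2$. For the bulk we have a variational formula for $\mathcal K$ but no closed form for its density. Correlations at unequal times have not been considered.

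## Appendix: Confined Random Walks

We prove Lemma 4. The steps of $S$ are centered, have variance $\Delta^2$, and are bounded by $2B$. Write $R_i=x+S_i$. Let $\mathcal P_n(x,y)$ be the probability that $R_i\in[0,w]$ for all $i\le n$ and $|R_n-y|\le\ell$.

### 1. Short times

We use two standard facts.

*Gambler's ruin.* Let $z\ge1$. By optional stopping for $R_i$ and $R_i^2-i\Delta^2$, a walk started at $x\in[0,z]$ leaves $[0,z]$ upward with probability between $x/(z+2B)$ and $(x+2B)/z$. Its mean exit time is $\lesssim(1+x)z$. Taking $z=\sqrt n$ shows that it stays nonnegative for $n$ steps with probability $\lesssim(1+x)/\sqrt n$.

*Local bounds.* By the Berry–Esseen theorem we can fix $\ell$ so large that $\Pr[|S_n-z|\le\ell]\gtrsim n^{-1/2}$ for $|z|\le\sqrt n$ and large $n$. The same probability is $\lesssim n^{-1/2}$ for all $z$.

Split $n$ steps into three nearly equal parts. Apply the survival bound to the first part, and to the last part read backward from $y$. Apply the local upper bound to the middle part. This gives

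$$\mathcal P_n(x,y)\lesssim[x][y]\,(1+n)^{-3/2}. \tag{A1}$$

Conversely, there is an $n_0\asymp w^2$ such that, for $x\in[1,w-1]$ and $y\in[\ell+1,w-\ell-1]$,

$$\mathcal P_{n_0}(x,y)\gtrsim[x][y]\,w^{-3}. \tag{A2}$$

To prove this, fix a small $\eta>0$ and again use three parts.

*First part.* By gambler's ruin and Markov's inequality, for a large constant $T$ the walk reaches $[w/4,3w/4]$ within $Tw^2$ steps, without leaving the strip, with probability $\gtrsim[x]/w$. By Donsker's theorem it then has a probability bounded away from zero of staying in the strip until time $2Tw^2$ and ending within $\eta w$ of $w/2$.

*Last part.* Apply the same argument to the reversed walk started at $y$, in the strip $[\ell,w-\ell]$. This gives a factor $\gtrsim[y]/w$.

*Middle part.* Use $n'=\lceil16\eta^2w^2\rceil$ steps. They join the other two parts to within $\ell$ with probability $\gtrsim1/\sqrt{n'}$. The probability of doing so while leaving the strip is $\lesssim(n'/w^2)/\sqrt{n'}$. To see this, apply Kolmogorov's inequality to the half in which the exit occurs, read from its outer endpoint, and the local upper bound to the other half. For small $\eta$ the second probability is less than half the first, and (A2) follows.

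### 2. An exact eigenfunction

Near $z=0$, the cumulant generating function of a step can be written as $\Delta^2\zeta(z)^2/2$. Here $\zeta(z)=z+O(z^2)$ is analytic and has real coefficients.

The curve on which $\zeta$ is imaginary has the form $z=\nu+i\theta$ with $\nu=O(\theta^2)$. On it the cumulant generating function equals a real number $-\mu$, with $\mu=\Delta^2\theta^2/2+O(\theta^4)$. For small $\theta$ and any $u_0$, the function

$$f(u)=e^{\nu u}\sin\theta(u-u_0)$$

therefore satisfies $\mathbb E f(u+S_1)=e^{-\mu}f(u)$. If $\theta=\pi/(d+O(1))$, then $\mu=\lambda(d)+O(d^{-3})$. In the range (17), this error changes $e^{-n\mu}$ only by a bounded factor for $n\le r$.

### 3. Proof of Lemma 4(a)

By the symmetry $S\to-S$ it suffices to treat $D_\downarrow\le d$. Set

$$H_i=\max(d,R_0,\dots,R_i),\qquad U_i=H_i-R_i .$$

Call the walk alive as long as it has stayed in $[0,w]$ and has not fallen by more than $d$. While it is alive, $U_i\in[0,d]$ and $H_i\in[d,w]$. Hence $[U_i]_d$ and $[R_i]_w$ differ by at most $w-d$.

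Take the eigenfunction $f$ for the walk $-S$, with $u_0=-g_0$, $\theta=\pi/(d+2g_0)$ and $g_0=2B+4/\kappa$. It has three properties for large $d$:

- it is positive on $[-2B,d+2B]$;
- $f(u)\asymp[u]_d/d$ on $[0,d]$;
- on $[-2B,0]$, $f'/f\le|\nu|+1/(u+g_0)\le\kappa/2$.

We claim that

$$e^{\mu i-\kappa H_i/2}\,f(U_i)\,\mathbf 1_{\rm alive}$$

is a supermartingale. If a step raises $H$ by $o>0$, the new value contains $e^{-\kappa o/2}f(0)$. By the third property this is at most $f(-o)$, the value that an unreflected step would give. Killing removes only nonnegative terms. The claim then follows from the eigenvalue equation. Consequently

$$\mathbb E\big[f(U_n);\ {\rm alive}\big]\le e^{\kappa(w-d)/2-\mu n}f(U_0).$$

Use this up to time $n-d^2$, and use (A1) for the last $d^2$ steps. For $d^2\le n\le r$, the probability of being alive at time $n$ and within $\ell$ of $y$ is then

$$\lesssim(1+w-d)^2\,e^{\kappa(w-d)/2}\,[x][y]\,d^{-3}e^{-n\lambda(d)} . \tag{A3}$$

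Taking $n=r$ proves part (a). Taking $d=w$ gives

$$\mathcal P_n(x,y)\lesssim[x][y]\,w^{-3}e^{-n\lambda(w)}\qquad(w^2\le n\le r). \tag{A4}$$

### 4. Proof of Lemma 4(b)

Take the eigenfunction $f$ for $S$, with $u_0=1$ and $\theta=\pi/(w-2)$. Kill the walk when it leaves $[1,w-1]$. At every possible exit point $f\le0$, so

$$\mathbb E\big[f(R_n);\ {\rm alive}\big]\ge e^{-\mu n}f(x).$$

We have $f(u)\lesssim[u]/w$ on $[1,w-1]$, and $f(x)\gtrsim[x]/w$. Use this up to time $r-n_0$, and (A2) for the last $n_0$ steps. The result is

$$\mathcal P_r(x,y)\gtrsim[x][y]\,w^{-3}e^{-r\lambda(w)}. \tag{A5}$$

It remains to control the visits to the walls. Decompose according to the unit interval that contains $R_i$, and use the Markov property.

For $w^2\le i\le r-w^2$, apply (A4) on both sides of time $i$. Since $\sum_u[u]^2e^{-2[u]}\lesssim1$, where $u$ runs over the integers in $[0,w]$,

$$\mathbb E\big[e^{-2[R_i]};\ \Omega(x,y)\big]\lesssim[x][y]\,w^{-6}e^{-r\lambda(w)} .$$

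There are at most $r\lesssim w^3$ such times.

For $i<w^2$, use (A1) before time $i$ and (A4) after it. The same expectation is then

$$\lesssim(1+i)^{-3/2}\,[x][y]\,w^{-3}e^{-r\lambda(w)},$$

which is summable over $i$. The times $i>r-w^2$ are treated symmetrically.

Dividing by (A5), we find that $\sum_ie^{-2[R_i]}$ has bounded mean conditionally on $\Omega(x,y)$. By Markov's inequality it is below a constant $K'$ with conditional probability at least $1/2$. This proves part (b). ∎
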